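# A sharp Schwarz lemma for CR $\bar\partial_b$-harmonic maps in the presence of torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Liu proved a Schwarz lemma for CR $\bar\partial_b$-harmonic maps in which the horizontal bound and the Reeb bound both contain a torsion term. We show that for complex hyperbolic targets, under the same hypotheses, both terms can be deleted. Every such map annihilates the Reeb field and satisfies the sharp Yau–Royden bound, and equality at one point forces the source to be Sasakian. The same holds for all Hermitian locally symmetric targets of noncompact type. Under curvature bounds it also holds for all complete Kähler targets of negative sectional curvature. An example shows that it fails if only the bisectional curvature is assumed negative.

## 1. Introduction

Let $(M^{2m+1},H,J,\theta)$ be a connected strictly pseudoconvex pseudo-Hermitian manifold. Let $\xi$ be its Reeb field and $G$ its Levi metric, normalized by $d\theta=2G(J\cdot,\cdot)$. Let $g=G+\theta^2$ be the Webster metric, $\nabla$ the Tanaka–Webster connection and $A$ the pseudo-Hermitian torsion. The manifold is Sasakian when $A=0$.

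A smooth map $f$ from $M$ to a Kähler manifold $(N,h,J)$ is *$\bar\partial_b$-harmonic* if $\tau(f)=2mJ\,df(\xi)$. It is *CR* if $df|_H$ is complex linear, and *foliated* if $df(\xi)=0$. A CR map is $\bar\partial_b$-harmonic exactly when it sends Reeb orbits to affinely parametrized geodesics [DLZ].

For a CR map and a unitary frame $Z_j$ of $H^{1,0}$, put
$$f_j=df(Z_j),\qquad u=\sum_j|f_j|^2,\qquad \mathscr C=-\sum_{j,k}R^N(f_j,\bar f_j,f_k,\bar f_k).$$
Then $f^*h|_H\le uG$. Let $d\ge1$ be an upper bound for the complex rank of $df|_H$. Call a constant $\alpha>0$ *admissible* if $\mathscr C\ge\alpha u^2$ on $M$. The following values are admissible.

* $\alpha=\kappa$, if $\operatorname{Bisec}_N\le-\kappa<0$.
* $\alpha=\frac{d+1}{2d}\kappa'$, if $\operatorname{HSC}_N\le-\kappa'<0$ [R]. For the space $\mathbb{CH}^n_\kappa$ of holomorphic sectional curvature $-2\kappa$, this is $(d+1)\kappa/d$.
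* $\alpha=\kappa+\kappa^2/[d(k_h-\kappa)]$, if $\dim_{\mathbb C}N\ge2$, $\operatorname{Bisec}_N\le-\kappa<0$ and $\operatorname{HSC}_N\ge-k_h$ [HL].

Our hypothesis on the source is that of [HL], with constants $K,a_0,a_1\ge0$:
$$g\text{ is complete},\qquad \operatorname{Ric}^{\rm TW}\ge-KG,\qquad |A|_{\rm op}\le a_0,\qquad|\nabla A|\le a_1.\tag{H}$$

### Known results

For holomorphic maps from complete Kähler manifolds, the bound $u\le K/\alpha$ with the first two values of $\alpha$ is due to Yau [Y] and Royden [R]. See [CLN] for the equality case. Chong, Dong, Ren and Yu [CDRY] proved the same bounds under (H) for CR maps that are *assumed* to be foliated. Dong, Liu and Zhao [DLZ] proved that $\bar\partial_b$-harmonic maps from compact *Sasakian* manifolds with $m\ge2$ to strongly seminegative targets are foliated.

Without either assumption, the best result I know is that of Huang and Liu [HL], whose four main theorems I call A–D. Their Theorem B says that under (H), a CR $\bar\partial_b$-harmonic map to a target with $\operatorname{Bisec}_N\le-\kappa<0$ satisfies
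$$u\le\frac{K+2(m+2)a_0}{\alpha},\qquad|df(\xi)|^2\le\frac{2a_0^2}{\kappa}.\tag{1.1}$$
Here $\alpha$ is the first or third value above, or $(d+1)\kappa/d$ for $\mathbb{CH}^n_\kappa$. Their Theorem C classifies the extremal maps to $\mathbb{CH}^n_\kappa$ when $M$ is Sasakian.

### New results

We consider two classes of connected Kähler targets, not necessarily complete.

* **(S)** $N$ is locally a Hermitian symmetric space of noncompact type, of any rank.
* **(N)** $\operatorname{Sec}_N\le-b^2$ for some $b>0$.

In both classes $\operatorname{Bisec}_N\le0$ and an admissible $\alpha$ exists. In class (N) we have $\operatorname{Bisec}_N\le-b^2$.

**Theorem 1.** *Let $M$ satisfy (H), let $f:M\to N$ be CR and $\bar\partial_b$-harmonic, and let $\alpha$ be admissible. Assume one of the following.*

*(a) $N$ satisfies (S).*

*(b) $N$ is complete and satisfies (N), the curvature of $\nabla$ is bounded, and the curvature of $N$ is bounded on the $1$-neighbourhood of $f(M)$. Both bounds are automatic if $M$ is compact.*

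*(c) $N$ satisfies (N), and $df$ fails to be injective at some point. The latter is automatic if $d<m$ or $\dim_{\mathbb C}N\le m$.*

*Then*
$$df(\xi)=0,\qquad df\circ A=0,\qquad u\le K/\alpha .$$
*If $K>0$ and $u=K/\alpha$ at one point, then $\nabla df=0$ and $M$ is Sasakian.*

For $N=\mathbb{CH}^n_\kappa$, under exactly the hypotheses of Theorem B, this replaces (1.1) by
$$u\le\frac{dK}{(d+1)\kappa},\qquad df(\xi)=0 .$$
For $K>0$ and $d\le\min\{m,n\}$ the constant is optimal for all $a_0,a_1$, because the Sasakian models of [HL] attain it. The equality statement removes the Sasakian hypothesis from the classification in Theorem C.

In the setting of Theorem 1, $f$ is constant if $K=0$, whatever the torsion. It is also constant if $A$ is invertible on $H$ at some point, since a $\bar\partial_b$-harmonic map that is constant on an open set is constant [DLZ]. For $m=1$ this covers every non-Sasakian $M$.

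For the remaining targets of class (N), the horizontal bound in (1.1) still improves.

**Theorem 2.** *Let $M$ satisfy (H), and let $N$ satisfy (N) and $\operatorname{Bisec}_N\le-\kappa<0$. Let $f$ be CR and $\bar\partial_b$-harmonic, with $\alpha$ admissible. Then*
$$u\le\max\Bigl\{\frac K\alpha,\ \frac{K+2ma_0}{\alpha+\kappa/m}\Bigr\}.$$
*If $f$ is not foliated, then it is an immersion, $|df(\xi)|$ is constant, and the Reeb flow is Anosov.*

The torsion terms cannot be deleted for all targets allowed in Theorem B.

**Theorem 3.** *There is a compact pseudo-Hermitian $3$-manifold with $\operatorname{Ric}^{\rm TW}=0$ that has a non-foliated CR $\bar\partial_b$-harmonic embedding into an incomplete Kähler surface with $\operatorname{Bisec}\le-\kappa<0$.*

Section 8 also removes the torsion bound from the first estimate of Theorem A. I do not know whether the curvature bounds in Theorem 1(b) are needed.

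The Bochner formulas of Section 2 are those of [HL]. The new ingredient is the dynamics of the Reeb flow. A non-foliated map makes this flow hyperbolic, and hyperbolicity leads to a contradiction. For (a) we use a standard principle of Anosov rigidity: a bounded invariant one-form vanishes on contracted and expanded directions. For (b) we combine Gromov's bounded primitive of the Kähler form [G] with Otal's interpretation of cross ratios as symplectic areas [O].

## 2. Basic identities

We write $R$ for the curvature of $N$, with $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=h(R(X,Y)Z,W)$. Metrics are extended bilinearly, and $\langle x,y\rangle=h(x,\bar y)$.

We recall some standard facts [DT]. The torsion of $\nabla$ is
$$T^\nabla(X,Y)=d\theta(X,Y)\xi+\theta(X)AY-\theta(Y)AX,$$
where $A$ is symmetric, $A\xi=0$ and $AJ=-JA$. The Levi-Civita connection $D$ differs from $\nabla$ by a universal polynomial in $g,J,\theta,A$. Also $D_X\xi=JX+AX$ and $\Delta=\Delta_b+\xi^2$.

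Under (H), therefore, $R^D-R^\nabla$ is bounded. By Webster's structure equations, the components of $R^\nabla$ other than $R_{j\bar kl\bar n}$ are linear in $A$ and $\nabla A$. Hence (H) implies that $\operatorname{Ric}^g$ is bounded below. This allows us to use the following maximum principle [CY, Y].

**(MP)** *On a complete Riemannian manifold with Ricci curvature bounded below, let $v\ge0$ be smooth with $\frac12\Delta v\ge c_1v^2-c_2v$, where $c_1>0$ and $c_2\ge0$. Then $v\le c_2/c_1$.*

Let $f$ be CR and $\bar\partial_b$-harmonic. Put
$$F=df|_H,\qquad P=F^*F,\qquad V=df(\xi)=r+\bar r,\quad r\in T^{1,0}N.$$
Then $|V|^2=2|r|^2$ and $u=\frac12|F|^2=\operatorname{tr}_{\mathbb C}P$. Further subscripts on $f_j$ denote covariant derivatives, with $0$ standing for $\xi$. The torsion formula gives
$$f_{jk}=f_{kj},\qquad f_{j\bar k}=2i\delta_{jk}r,\qquad\nabla_{Z_j}r=f_{j0},\qquad\nabla_{\bar Z_j}r=FA\bar Z_j,\tag{2.1}$$
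and $\bar\partial_b$-harmonicity says $\nabla_\xi r=0$.

By (2.1), $\sum_kf_{j\bar kk}=2if_{j0}$ and $\sum_kf_{k\bar kj}=2imf_{j0}$. The Ricci identity gives
$$\sum_kf_{jk\bar k}=\sum_kf_{k\bar kj}+2if_{j0}+\sum_k\operatorname{Ric}^{\rm TW}_{j\bar k}f_k-\sum_kR(f_k,\bar f_k)f_j .$$
With $\chi=\operatorname{Im}\sum_j\langle f_{j0},f_j\rangle$, it follows that
$$\tfrac12\Delta_bu=\sum|f_{jk}|^2+4m|r|^2+\sum\operatorname{Ric}^{\rm TW}_{j\bar k}\langle f_k,f_j\rangle+\mathscr C-2(m+2)\chi.\tag{2.2}$$

Let $\phi_s$ be the Reeb flow, which is complete, and let a prime denote $\nabla_\xi$. Call a horizontal field $X(s)$ along an orbit *transported* if $X(s)=d\phi_sX(0)$. This is equivalent to $X'=AX$. For such a field, $Y=FX$ is a Jacobi field along the image geodesic:
$$Y'=\nabla_XV=(F'+FA)X,\qquad Y''=\mathcal RY,\qquad\mathcal R=-R(\cdot,V)V.\tag{2.3}$$
Split $\mathcal R=\mathcal R^++\mathcal R^-$ into complex linear and antilinear parts. Identifying $TN$ with $T^{1,0}N$,
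$$\mathcal R^+y=-R(r,\bar r)y,\qquad \mathcal R^-y=R(r,\bar y)r.$$
If $\operatorname{Bisec}_N\le-\kappa\le0$, then $\mathcal R^+\ge\kappa|r|^2$. The linear and antilinear parts of the Jacobi equation are
$$F''+FA^2=\mathcal R^+F,\qquad 2F'A+FA'=\mathcal R^-F.\tag{2.4}$$

From here through Section 6, $M$ satisfies (H) and $N$ satisfies (S) or (N).

**Lemma 2.1.** *The function $u$ is bounded. The integrals of $|F'|^2$ over orbit segments of length $1$ are uniformly bounded.*

*Proof.* By (2.4) and $\mathcal R^+\ge0$,
$$u''=|F'|^2+\langle F'',F\rangle\ge|F'|^2-2a_0^2u.\tag{2.5}$$
Since $|F'|^2=2\sum|f_{j0}|^2$, we have $2(m+2)\chi\le\frac12|F'|^2+(m+2)^2u$. Adding half of (2.5) to (2.2) gives
$$\tfrac12\Delta u\ge\alpha u^2-\bigl(K+(m+2)^2+a_0^2\bigr)u.$$
So $u$ is bounded by (MP). For the second claim, integrate (2.5) against translates of a fixed cutoff function, and move both derivatives onto the cutoff. ∎

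**Lemma 2.2.** *Suppose $N$ satisfies (S).*

1. *$\mathcal R\ge0$, and $\ker\mathcal R$ is orthogonal to $JV$.*
2. *For $x,y\in T^{1,0}N$ we have $R(x,\bar x,y,\bar y)\le0$, with equality only if $R(x,\bar y)=0$. The holomorphic sectional curvature has a negative upper bound.*

*Proof.* Identify the tangent space with $\mathfrak p$ in a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Then $R(X,Y)=-\operatorname{ad}[X,Y]$, and $J=\operatorname{ad}Z_0$ for some $Z_0\in\mathfrak k$. The metric is the restriction of an invariant form $\mathsf B$ that is negative definite on $\mathfrak k$.

The first statement follows from
$$\langle\mathcal RY,Y\rangle=-\mathsf B([V,Y],[V,Y]),\qquad\langle JV,Y\rangle=\mathsf B(Z_0,[V,Y]).$$
The second follows from homogeneity and
$$R(x,\bar x,y,\bar y)=\mathsf B\bigl([x,\bar y],\overline{[x,\bar y]}\bigr),\qquad\mathsf B(Z_0,[x,\bar x])=i|x|^2.\qquad∎$$

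## 3. The structure of a non-foliated map

**Proposition 3.1.** *We have $F^*V=0$, that is, $\langle f_j,r\rangle=0$ for all $j$. Moreover $|V|$ is constant.*

*Proof.* Put $W=F^*V$ and $U=(F'+FA)^*V=W'+AW$. By (2.3), $U$ is the horizontal gradient of $\frac12|V|^2$. The function $|V|$ is constant on orbits, and $W=0$ where $V=0$. So fix an orbit on which $V\ne0$.

For transported $X$, the function $G(U,X)=\langle Y',V\rangle$ has derivative $\langle\mathcal RY,V\rangle=0$. Hence $U'=-AU$. Since $AJ=-JA$,
$$(JU)'=A(JU),\qquad(JW)'=A(JW)+JU.$$
Thus $JU$ and $JW-sJU$ are transported, and
$$Y_1=FJU,\qquad Y_2=F(JW-sJU)$$
are Jacobi fields. By Lemma 2.1, both satisfy $\int_s^{s+1}|Y|^2\le C(1+s^2)$ for all $s\in\mathbb R$.

We claim that a Jacobi field $Y$ with this growth is orthogonal to $JV$.

In case (N), let $Y^\perp$ be its part orthogonal to $V$. Then $(|Y^\perp|^2)''\ge2b^2|V|^2|Y^\perp|^2$. So $Y^\perp$ either vanishes or grows exponentially in one time direction, and hence it vanishes.

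In case (S), $\mathcal R$ is parallel along the geodesic. A nonzero component of $Y$ in an eigenspace with positive eigenvalue would grow exponentially in one direction. So $Y\in\ker\mathcal R$, and Lemma 2.2 applies. This proves the claim.

Therefore
$$0=\langle Y_2+sY_1,JV\rangle=\langle FJW,JV\rangle=\langle FW,V\rangle=|W|^2 .$$
So $W\equiv0$, hence $U\equiv0$, and $|V|$ is constant. ∎

**Proposition 3.2.** *Suppose $f$ is not foliated and $\operatorname{Bisec}_N\le-\kappa\le0$. Then $P$ is invertible and commutes with $d\phi_s$. With $\mu=|V|^2P^{-1}$,*
$$F^*F'=|V|^2J,\qquad P'=0,\qquad PA=AP,\qquad A^2\ge\mu^2+\kappa|r|^2.\tag{3.1}$$
*In particular $a_0>0$ and $P\ge|V|^2/a_0$, the inverse of $A|_H$ is bounded, and $f^*h$ is uniformly equivalent to $g$.*

*Proof.* Differentiate $\langle r,f_k\rangle=0$ along $Z_j$ and use (2.1). This gives
$$\langle f_{j0},f_k\rangle=2i|r|^2\delta_{jk},\tag{3.2}$$
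which says $F^*F'=|V|^2J$. So $F$ is injective, and $P'=F'^*F+F^*F'=0$.

Let $\omega=h(J\cdot,\cdot)$. By Proposition 3.1, $\iota_\xi f^*\omega=0$, so the closed form $f^*\omega$ is flow invariant. On $H$ we have $f^*\omega=\frac12d\theta(P\cdot,\cdot)$, and $d\theta$ is also invariant. Hence $P$ commutes with $d\phi_s$. Together with $P'=0$, this gives $PA=AP$.

Differentiating $F^*F'=|V|^2J$ along $\xi$ and using (2.4) gives
$$PA^2=F'^*F'+F^*\mathcal R^+F.$$
The orthogonal projection of $F'$ to $F(H)$ is $FP^{-1}F^*F'=FJ\mu$. Hence $F'^*F'\ge P\mu^2$, and $PA^2\ge P\mu^2+\kappa|r|^2P$. Multiplying on both sides by $P^{-1/2}$ gives the inequality in (3.1). The remaining claims follow from this inequality, the boundedness of $P$, and Proposition 3.1. ∎

In particular a non-foliated map is an immersion. **So $f$ is foliated in case (c) of Theorem 1.**

**Lemma 3.3.** *Suppose $f$ is not foliated and $\operatorname{Bisec}_N\le-\kappa<0$. Then $u\le(K+2ma_0)/(\alpha+\kappa/m)$.*

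*Proof.* Differentiating $\langle f_j,r\rangle=0$ along $Z_k$ gives $\langle f_{jk},r\rangle=-\langle f_j,FA\bar Z_k\rangle$. By (3.1),
$$\sum|f_{jk}|^2\ge\frac{\operatorname{tr}_{\mathbb C}(P^2A^2)}{|r|^2}\ge4m|r|^2+\frac\kappa mu^2 .$$
By (3.2), $\chi=2m|r|^2$. Also $\xi u=0$. So (2.2) gives
$$\tfrac12\Delta u\ge(\alpha+\kappa/m)u^2-Ku-4m^2|r|^2.$$
From $P\ge2|r|^2/a_0$ we get $4m^2|r|^2\le2ma_0u$. Now apply (MP). ∎

**Lemma 3.4.** *Suppose $f$ is not foliated and $N$ satisfies (N). Rescale $h$, and with it $b$, so that $|V|=1$. There is a continuous invariant splitting $H=E^s\oplus E^u$ into bundles of rank $m$ such that $\mathfrak q(X)=G(PAX,X)$ satisfies*
$$\mathfrak q(X)\le-b|FX|^2\ \text{ on }E^s,\qquad\mathfrak q(X)\ge b|FX|^2\ \text{ on }E^u.\tag{3.3}$$
*For $s\ge0$, the norms of $d\phi_s|_{E^s}$ and $d\phi_{-s}|_{E^u}$ are at most $Ce^{-bs}$. Thus the flow is Anosov.*

*Proof.* Let $X\ne0$ be transported. Then $Y=FX$ is orthogonal to $V$, and $|Y|$ is comparable to $|X|$. Moreover
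$$|Y|''\ge b^2|Y|,\qquad\tfrac12(|Y|^2)'=\mathfrak q(X).$$
Let $E^s$ be the space of vectors for which $|Y|$ is bounded on $s\ge0$. Define $E^u$ in the same way using $s\le0$.

The function $z=|Y|'+b|Y|$ satisfies $z'\ge bz$. If it is ever positive, then $|Y|$ is unbounded as $s\to+\infty$. Hence $|Y|'\le-b|Y|$ on $E^s$, and likewise $|Y|'\ge b|Y|$ on $E^u$. This gives (3.3), the contraction estimates, and $E^s\cap E^u=0$.

Since $\mathfrak q(JX)=-\mathfrak q(X)$, there is an $m$-plane at $\phi_T(x)$ on which $\mathfrak q\le0$. Transport it back to $x$ and take a subsequential limit as $T\to\infty$. Because $\mathfrak q(X(s))$ is nondecreasing, the limit lies in $E^s_x$. So $\dim E^s\ge m$, and likewise $\dim E^u\ge m$. Thus both dimensions equal $m$.

Finally, $E^s$ is defined by the closed condition that $|Y(s)|\le|Y(0)|$ for all $s\ge0$. As it has constant rank, it is continuous. The same holds for $E^u$. ∎

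## 4. Symmetric targets

Assume (S), and suppose that $f$ is not foliated. We derive a contradiction.

**Step 1: the map along an orbit.** Put $Q=FF^*$, which commutes with $J$. Let $X_1,\dots,X_{2m}$ be a transported symplectic basis for $G(J\cdot,\cdot)$, and put $Y_a=FX_a$. For real vectors $v,v_1$ tangent to $N$,
$$\langle JQv,v_1\rangle=G(JF^*v,F^*v_1)=\sum_{a=1}^m\bigl(\langle Y_a,v\rangle\langle Y_{m+a},v_1\rangle-\langle Y_{m+a},v\rangle\langle Y_a,v_1\rangle\bigr).$$
Take $v,v_1$ to be parallel eigenvectors of $\mathcal R$ with eigenvalues $c^2,c_1^2$, where $c,c_1\ge0$. The right side is a combination of the functions $e^{(\pm c\pm c_1)s}$ with polynomial coefficients. The left side is bounded on $\mathbb R$. So both sides are constant, and they vanish if $c\ne c_1$.

Hence $JQ$ is parallel along orbits and commutes with $\mathcal R$. The same then holds for $Q^2=-(JQ)^2$ and for its nonnegative square root $Q$. It follows that $F(H)=\operatorname{im}Q$ is parallel along orbits. Also $\mathcal RJQ=JQ\mathcal R=J\mathcal RQ$, so $\mathcal R^-F=0$. In other words,
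$$R(r,\bar f_j)r=0.\tag{4.1}$$

Since $F'$ takes values in $F(H)$, we have $F'=FJ\mu$ and $F''=-F\mu^2$. Put $B=J\mu+A$. Then $\nabla_XV=FBX$ for $X\in H$, and (2.4) gives
$$A'=-2J\mu A,\qquad B^2=A^2-\mu^2,\qquad FB^2=\mathcal R^+F.\tag{4.2}$$
In particular $(A^2)'=0$ and $B'=AB-BA$. The last identity says that $B$ maps transported fields to transported fields.

Now differentiate $R(r,\bar f_j,r,\bar f_k)=0$ along $Z_l$, using $\nabla R=0$. By (4.1), the terms in which $\bar f_j$ or $\bar f_k$ is differentiated vanish. What remains is $R(f_{l0},\bar f_j,r,\bar f_k)=0$. The vectors $f_{l0}=iF\mu Z_l$ span $F(H^{1,0})$, so
$$R(r,\bar f_j,f_l,\bar f_k)=0\quad\text{for all }j,k,l.\tag{4.3}$$

**Step 2: hyperbolicity.** Let $\mathcal U$ be a component of the open set where $\mathcal R^+$ has maximal rank. It is flow invariant, since $\mathcal R^+$ is parallel along orbits. By (3.1) and (4.2), $B^2$ is symmetric and nonnegative, and it commutes with $J$ and $\mu$. We claim that $B^2>0$ on $\mathcal U$.

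Otherwise $B^2Z=0$ for some nonzero $Z\in H^{1,0}_x$ with $x\in\mathcal U$. Then $z=\nabla_Zr=iF\mu Z$ is a nonzero vector of $\ker\mathcal R^+$. Extend it to a local section of the bundle $\ker\mathcal R^+$. By Lemma 2.2, $R(r,\bar z)=0$ near $x$.

Differentiate $R(r,\bar z,z,\bar z)=0$ along $Z$. By the Kähler symmetries, every term in which $r$ is not differentiated contains $R(r,\bar z)$ and vanishes. We obtain $R(z,\bar z,z,\bar z)=0$ at $x$. This contradicts Lemma 2.2 and proves the claim.

So on $\mathcal U$ the operator $B$ is diagonalizable over $\mathbb R$, with nonzero eigenvalues. If $X$ is transported and $BX=cX$ at one time, this holds at all times, and $(FX)'=cFX$. Thus $|X(s)|\to0$ in one time direction. An invariant one-form is constant on transported fields, so we conclude:

$(*)$ *A bounded flow-invariant one-form on $\mathcal U$ vanishes on $H$.*

**Step 3: $\det P$ is constant on $\mathcal U$.** For $n\ge1$, the functions $\operatorname{tr}A^{2n}$ and $\operatorname{tr}(\mathcal R^+)^n$ are flow invariant. Their differentials are bounded, because $\nabla A$ and $\nabla V=FB$ are bounded and $\nabla R=0$. By $(*)$ they are constant on $\mathcal U$.

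So $A^2$ and $\mathcal R^+$ have constant eigenvalues there. By (4.2), each eigenvalue of $\mu^2$ is an eigenvalue of $A^2$ minus an eigenvalue of $\mathcal R^+$. By continuity, $\mu$ and $P$ have constant eigenvalues on $\mathcal U$.

**Step 4: a line bundle.** Let
$$\mathcal E=F(H^{1,0})\oplus\mathbb Cr\subset f^*T^{1,0}N,$$
with the connection induced by orthogonal projection. By (2.1) and Step 1, its second fundamental form $\mathrm{II}$ vanishes in the directions $\xi$ and $\bar Z_j$. For a unitary basis $\{e\}$ of $\mathcal E$ adapted to the splitting, the Gauss equation gives
$$\operatorname{tr}R^{\mathcal E}(\xi,\bar Z_j)=\sum_eR(r,\bar f_j,e,\bar e)=0,\tag{4.4}$$
$$\operatorname{tr}R^{\mathcal E}(Z_1,\bar Z_1)=\sum_e\bigl(R(f_1,\bar f_1,e,\bar e)-|\mathrm{II}_{Z_1}e|^2\bigr)<0.\tag{4.5}$$
In (4.4) we used (4.1) and (4.3). In (4.5) we used Lemma 2.2, with $f_1/|f_1|$ as one of the basis vectors.

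Put $\nu=f_1\wedge\dots\wedge f_m\wedge r$ and $a=\det\bigl(G(AZ_j,Z_k)\bigr)$. Since $A|_H$ is invertible, $a\ne0$. The section $\sigma=\nu^{\otimes2}/a$ of $(\det\mathcal E)^{\otimes2}$ is nowhere zero and does not depend on the frame. Write $\nabla\sigma=\beta\otimes\sigma$, so that $d\beta=2\operatorname{tr}R^{\mathcal E}$.

We compute $\beta$ at a point of $\mathcal U$, using a unitary frame with $\nabla Z_j=0$ at that point. Write $\nabla\nu=\beta_0\otimes\nu$, so that $\beta=2\beta_0-da/a$.

* By (2.1), $\beta_0(\bar Z_j)=0$. Since $|\nu|^2=|r|^2\det_{\mathbb C}P$ is constant, $\beta_0$ is imaginary. Hence $\beta_0|_H=0$.
* The form $da/a$ is uniformly bounded, because $(A|_H)^{-1}$ and $\nabla A$ are.
* From $f_{j0}=iF\mu Z_j$ we get $\beta_0(\xi)=i\operatorname{tr}_{\mathbb C}\mu$. By (4.2), $G(A'Z_j,Z_k)=2iG(A\mu Z_j,Z_k)$, so $\xi a/a=2i\operatorname{tr}_{\mathbb C}\mu$.

Thus $\beta$ is bounded on $\mathcal U$, and $\beta(\xi)=0$. By (4.4) and its conjugate, $\iota_\xi d\beta=0$. So $\beta$ is flow invariant, and $(*)$ gives $\beta=0$ on $\mathcal U$. This contradicts (4.5). **So $f$ is foliated in case (a).** ∎

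## 5. Complete negatively curved targets

Assume (b), and suppose that $f$ is not foliated. Pass to the universal covers of $M$ and $N$, and rescale $h$ so that $|V|=1$. Call a $C^1$ path *stable* if it is tangent to $E^s$, and *unstable* if it is tangent to $E^u$.

**Step 1: $P$ has constant eigenvalues.** The curvature of $g$ is bounded. By [JK], for each $x$ the metric $\exp_x^*g$ has harmonic coordinates on a ball of fixed radius, in which it is uniformly equivalent to the Euclidean metric and uniformly bounded in $C^1$. The same holds for $N$ at $f(x)$.

In these coordinates $J,\theta,\xi,A$ and $f$ are uniformly Lipschitz. The equation $\tau(f)=2mJV$ shows that $g^{jk}\partial_j\partial_kf$ is uniformly bounded. Interior $W^{2,p}$ estimates now bound $f$ in $C^{1,1/2}$ on a smaller ball, uniformly in $x$.

So the functions $\operatorname{tr}P^n$ are uniformly continuous. They are also flow invariant. The length of a stable path tends to zero under the forward flow, so they are constant on stable paths. Likewise they are constant on unstable paths. By Peano's existence theorem, every vector of $E^s$ or $E^u$ is tangent to such a path. Hence the smooth functions $\operatorname{tr}P^n$ are constant.

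**Step 2: restriction to a leaf.** Fix an eigenvalue $\lambda>0$ of $P$, with eigenbundle $H_\lambda$. The closed form $f^*\omega-\frac\lambda2d\theta$ has kernel $H_\lambda\oplus\mathbb R\xi$, which is therefore integrable. Let $\Sigma$ be the universal cover of a leaf, with the induced metric and flow. On $\Sigma$,
$$f^*\omega=\tfrac\lambda2\,d\theta.\tag{5.1}$$

Since $P$ is bounded and commutes with the flow, it preserves $E^s$ and $E^u$. From now on $E^s$ and $E^u$ denote their intersections with $H_\lambda$, so $T\Sigma=E^s\oplus E^u\oplus\mathbb R\xi$. Both are nonzero, by (3.3) and $\mathfrak q(JX)=-\mathfrak q(X)$.

There are constants $\delta>0$ and $C\ge1$ with the following properties.

* **(U1)** The map $f$ is $C$-Lipschitz on $\Sigma$. If $d_\Sigma(y,z)\le\delta$, then $d_\Sigma(y,z)\le C\,d_N(f(y),f(z))$.
* **(U2)** If $d_\Sigma(y,z)\le\delta$, some point is joined to $y$ by a path tangent to $E^s\oplus\mathbb R\xi$ and to $z$ by an unstable path. Both paths have length at most $C\,d_\Sigma(y,z)$.
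* **(U3)** Every $x\in\Sigma$ is joined by a stable path to a point $y$ with $d_N(f(x),f(y))\ge\delta$. The same holds for unstable paths.

To prove these, note that the projection onto $H_\lambda$ is a fixed polynomial in $P$. So $H_\lambda\oplus\mathbb R\xi$ is uniformly Hölder in the coordinates of Step 1. The local leaf through the centre is therefore a graph over a Euclidean ball $\mathbb B$ of fixed radius, with a uniform $C^{1,1/2}$ bound.

Since $df$ is uniformly injective and uniformly Hölder, we can shrink $\mathbb B$ uniformly so that $f$ is uniformly bi-Lipschitz on it. In particular $\mathbb B$ lifts injectively to a chart of $\Sigma$, and (U1) follows.

Extend $\mathfrak q$ by $\mathfrak q(X+t\xi)=\mathfrak q(X)$. It is uniformly Hölder in these charts. After shrinking $\mathbb B$ again, (3.3) shows that for all $y,z\in\mathbb B$ the form $\mathfrak q_y$ is nonpositive on $E^s_y\oplus\mathbb R\xi_y$ and uniformly positive on $E^u_z$. These two subspaces of the coordinate space are therefore complementary, with uniformly bounded projections. The same holds with $s$ and $u$ exchanged.

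For (U2), work in the chart centred at $y$. Use Peano's theorem to solve the continuous system
$$\dot y(t)\in E^s_{y(t)}\oplus\mathbb R\xi_{y(t)},\qquad\dot z(t)\in E^u_{z(t)},\qquad\dot y(t)-\dot z(t)=z-y,$$
starting from $(y,z)$. The speeds are $O(|y-z|)$, so the solution exists up to time $1$, and $y(1)=z(1)$.

For (U3), work in the chart centred at $x$ and fix a unit vector $e\in E^s_x$. Let $\dot y$ be the first component of $e$ in the splitting $E^s_y\oplus(E^u_x\oplus\mathbb R\xi_x)$. A solution with $y(0)=0$ exists for a fixed time, and $y(t)\equiv te$ modulo $E^u_x\oplus\mathbb R\xi_x$. So it reaches a definite distance from $x$. The unstable case is the same.

**Step 3: two invariants.** Fix $o\in N$. For $\zeta\in\partial_\infty N$, let $\mathcal B_\zeta$ be the Busemann function with $\mathcal B_\zeta(o)=0$. We use the following standard facts [BH, B].

* Distinct ideal points $\zeta,\zeta'$ are joined by a unique geodesic. The point of this geodesic where $\mathcal B_{\zeta'}=t$ depends continuously on $(\zeta,\zeta',t)$.
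* The distance between two unit speed rays tending to $\zeta$ is nonincreasing. It tends to zero if they start on the same horosphere about $\zeta$.
* Let $(\zeta|\zeta')$ be the value of $-\frac12(\mathcal B_\zeta+\mathcal B_{\zeta'})$ on the geodesic joining $\zeta$ and $\zeta'$. Then $\varrho(\zeta,\zeta')=e^{-b(\zeta|\zeta')}$ is a metric inducing the topology of $\partial_\infty N$.

Let $\eta$ be the primitive of $\omega$ given by the radial homotopy to $o$. By Rauch comparison, $|\eta(v)|\le|v^\perp|/b$, where $v^\perp$ is the part of $v$ orthogonal to the radial direction.

Consider a unit speed geodesic $\gamma$ missing $o$, and let $\vartheta\in(0,\pi)$ be its angle with the radial direction. Hessian comparison gives $(\cos\vartheta)'\ge b\sin^2\vartheta$, that is, $-\vartheta'\ge b\sin\vartheta$. Hence
$$\int_{\mathbb R}|\eta(\dot\gamma)|\le\pi/b^2.\tag{5.2}$$
For geodesics through $o$ the integral is zero.

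By (5.1) there is a function $\psi$ on $\Sigma$ with $d\psi=\frac\lambda2\theta-f^*\eta$. It is Lipschitz. Let $p(x)$ and $q(x)$ be the backward and forward endpoints of the geodesic $f(\phi_sx)$; they depend continuously on $x$. Define
$$T^+(x)=\lim_{s\to+\infty}\bigl(\psi(\phi_sx)-\tfrac\lambda2s\bigr)+\tfrac\lambda2\mathcal B_{q(x)}(f(x)),$$
$$T^-(x)=\lim_{s\to-\infty}\bigl(\psi(\phi_sx)-\tfrac\lambda2s\bigr)-\tfrac\lambda2\mathcal B_{p(x)}(f(x)).$$
The derivative of $\psi(\phi_sx)-\frac\lambda2s$ is $-\eta(V)$. So by (5.2) the limits exist, and
$$\bigl|T^+-T^-+\lambda\,(p|q)\bigr|\le\pi/b^2.\tag{5.3}$$

Both $T^\pm$ are flow invariant. On a stable path, $q$ and the limit defining $T^+$ are constant, because the length of the path tends to zero under the flow. The function $\mathcal B_q\circ f$ is constant there too, because the gradient $-V$ of $\mathcal B_q$ is orthogonal to $F(H)$.

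So $(q,T^+)$ is constant on stable paths. Sliding along orbits shows that it is constant on all paths tangent to $E^s\oplus\mathbb R\xi$. Likewise $(p,T^-)$ is constant on unstable paths.

**Step 4: rectangles have bounded cross ratio.** Let $c,e:[0,1]\to\Sigma$ be a stable and an unstable path, both starting at $x$. Put $p_s=p(c(s))$ and $q_t=q(e(t))$, and assume $p_s\ne q_t$ for all $s,t$. We claim that
$$\bigl|(p_0|q_0)+(p_1|q_1)-(p_1|q_0)-(p_0|q_1)\bigr|\le\frac{4\pi}{\lambda b^2}.\tag{5.4}$$

Let $y(s,t)$ be the point of the geodesic from $p_s$ to $q_t$ at which $\mathcal B_{q_t}$ equals $\mathcal B_{q_t}(f(e(t)))$. Then $y$ is continuous, $y(s,0)=f(c(s))$ and $y(0,t)=f(e(t))$.

Put $\varepsilon=\delta/(7C^3)$. Choose a grid $(s_j,t_k)$ so fine that $y$ oscillates by at most $\varepsilon$ on each cell, and consecutive grid points of $c$ and of $e$ are at distance at most $\varepsilon$. We construct points $x_{j,k}\in\Sigma$ with
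$$f(x_{j,k})=y(s_j,t_k),$$
$$(p,T^-)(x_{j,k})=(p,T^-)(c(s_j)),\qquad(q,T^+)(x_{j,k})=(q,T^+)(e(t_k)),$$
such that points at adjacent grid vertices are at distance at most $C\varepsilon$. On the two initial edges, take the points of $c$ and $e$.

Suppose $x_{j,k}$, $x_{j+1,k}$ and $x_{j,k+1}$ are constructed. Apply (U2) to $x_{j,k+1}$ and $x_{j+1,k}$. This gives a point within $2C^2\varepsilon$ of $x_{j,k+1}$ that has the values of $(p,T^-)$ and $(q,T^+)$ required at the fourth corner. Its image lies on the geodesic from $p_{s_{j+1}}$ to $q_{t_{k+1}}$, within $(2C^3+1)\varepsilon$ of $y(s_{j+1},t_{k+1})$.

Move this point along its orbit until its image is $y(s_{j+1},t_{k+1})$, and call the result $x_{j+1,k+1}$. It is within $7C^3\varepsilon=\delta$ of both neighbours. By (U1) it is then within $C\varepsilon$ of both. This completes the induction.

The alternating sums of $T^+$ and of $T^-$ over the four corners of the whole grid vanish. So (5.3) gives (5.4).

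**Step 5: the contradiction.** Fix $x\in\Sigma$. By (U3) there is an unstable path $e$ from $x$ with $f(e(1))\ne f(x)$. These two image points lie on one horosphere about $p_0=p(x)$, so $q_1\ne q_0$. The compact set $\Gamma=\{q_t:0\le t\le1\}$ does not contain $p_0$.

Let $c$ be any stable path from $x$. As long as $p\circ c$ has not met $\Gamma$, we may apply (5.4) to initial subpaths of $c$ and $e$. This gives
$$C_1^{-1}\le\frac{\varrho(p_s,q_t)}{\varrho(p_s,q_0)}\le C_1\qquad(0\le t\le1),$$
with $C_1$ independent of $c$ and $s$. Therefore
$$\varrho(q_0,q_1)\le(1+C_1)\varrho(p_s,q_0)\le C_1(1+C_1)\varrho(p_s,q_t).$$
By continuity, $p\circ c$ never meets $\Gamma$. Its distance from $\Gamma$ has a positive lower bound independent of $c$.

Now apply (U3) at $\phi_n(x)$ and flow back by time $n$. This gives points $x_n$, joined to $x$ by stable paths, with
$$d_N\bigl(f(\phi_nx),f(\phi_nx_n)\bigr)\ge\delta.\tag{5.5}$$
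By the previous paragraph, a subsequence of $p(x_n)$ converges to an ideal point different from $q_0$. All the $f(x_n)$ lie on the horosphere about $q_0$ through $f(x)$. So along this subsequence they converge to a point $y_\infty$ of that horosphere.

Let $\gamma$ be the ray from $y_\infty$ to $q_0$. The left side of (5.5) is at most
$$d_N\bigl(f(\phi_nx),\gamma(n)\bigr)+d_N\bigl(y_\infty,f(x_n)\bigr),$$
which tends to zero. This contradicts (5.5). **So $f$ is foliated in case (b).** ∎

## 6. Proofs of Theorems 1 and 2

Let $f$ be foliated, as we have now shown in cases (a), (b) and (c). By (2.3), $F'+FA=0$. The two terms are complex linear and antilinear respectively, so $F'=0$ and $FA=0$. As in [CDRY], (2.2) now gives
$$\tfrac12\Delta u\ge\sum|f_{jk}|^2+\alpha u^2-Ku,\tag{6.1}$$
and (MP) gives $u\le K/\alpha$. Together with Section 3, this also proves Theorem 2.

Suppose $K>0$ and $u=K/\alpha$ somewhere. The function $v=K/\alpha-u\ge0$ satisfies $\Delta v\le2\alpha uv$, so $v\equiv0$ by the strong maximum principle. Then (6.1) gives $f_{jk}=0$. Since also $f_{j\bar k}=f_{j0}=0$ and $V=0$, we get $\nabla df=0$.

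Hence $H_0=\ker F$ and its orthogonal complement $H_1\ne0$ in $H$ are parallel complex subbundles. From $FA=0$ we get $A(H)\subset H_0$. By symmetry of $A$, it follows that $A|_{H_1}=0$.

For horizontal vectors, the first Bianchi identity reads
$$\sum_{\rm cyclic}R^\nabla(X,Y)Z=\sum_{\rm cyclic}d\theta(X,Y)AZ.$$
Apply it to $(Z,\bar Z,W)$, where $Z\in H_1^{1,0}$ is a unit vector and $W\in H_0^{1,0}$. The $(0,1)$ part is
$$R^\nabla(W,Z)\bar Z=2iAW.$$
The left side lies in $H_1\otimes\mathbb C$ and the right side in $H_0\otimes\mathbb C$. So $AW=0$. Thus $A=0$, and $M$ is Sasakian. ∎

## 7. Proof of Theorem 3

Let $(\cdot,\cdot)$ be the symmetric bilinear form on $\mathbb C^3$ with $(\zeta,\zeta)=\zeta_1\zeta_2+\zeta_3^2$. The group $\mathbf G=SO_0(2,1)$ acts on the quadric $(\zeta,\zeta)=1$ and preserves the function $\varsigma=(\zeta,\bar\zeta)$.

Where $|\varsigma|<1$, the vectors $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$ are orthogonal, with squares $(\varsigma+1)/2>0$ and $(\varsigma-1)/2<0$. So $\mathbf G$ acts simply transitively on each component of each such level set.

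Use local coordinates $(z,w)$ given by
$$\zeta=\bigl(\sqrt{1-z^2}\,e^{w+i\pi/4},\ \sqrt{1-z^2}\,e^{-w-i\pi/4},\ z\bigr),\qquad y=\operatorname{Im}w.$$
Then $\varsigma=|z|^2-|1-z^2|\sin2y$. Put $\rho=\arcsin\varsigma$ and $\Phi=\rho+\frac c2\rho^2+\rho^4$, with $c=\frac34$. Up to terms of order five,
$$\rho=-2y+|z|^2+2y\operatorname{Re}z^2+2y^2|z|^2,$$
$$\begin{aligned}\Phi={}&-2y+|z|^2+2cy^2+2y\operatorname{Re}z^2-2cy|z|^2\\&+2y^2|z|^2+\tfrac c2|z|^4-4cy^2\operatorname{Re}z^2+16y^4 .\end{aligned}$$
Let $h$ be the $\mathbf G$-invariant form $h_{a\bar b}=\Phi_{a\bar b}$. At the origin, $h=\operatorname{diag}(1,c)$. The only nonzero third derivatives of type $(2,1)$ there are $\Phi_{zz\bar w}=i$ and $\Phi_{zw\bar z}=ic$.

**The target.** The formula $R_{a\bar be\bar f}=-\Phi_{ae\bar b\bar f}+h^{\bar qp}\Phi_{ae\bar q}\Phi_{\bar b\bar fp}$ gives, at the origin,
$$R_{z\bar zz\bar z}=\tfrac1c-2c,\qquad R_{z\bar zw\bar w}=c^2-1,\qquad R_{z\bar wz\bar w}=-2c,\qquad R_{w\bar ww\bar w}=-24.$$
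Components with an odd total number of indices $z,\bar z$ vanish.

For nonzero $v,v'\in\mathbb C^2$, the vector $(t_1,t_2,t_3)=(v_1v_1',\,v_1v_2'+v_2v_1',\,v_2v_2')$ is nonzero, and
$$R(v,\bar v,v',\bar v')=-\tfrac16|t_1|^2-\tfrac7{16}|t_2|^2-24|t_3|^2-3\operatorname{Re}(t_1\bar t_3).$$
This is negative, since $\frac16\cdot24>(\frac32)^2$.

Let $\widetilde N$ be the component of $\{|\rho|<\varepsilon\}$ containing the origin. By invariance and continuity, for small $\varepsilon$ the form $h$ is a Kähler metric on $\widetilde N$ with $\operatorname{Bisec}\le-\kappa$ for some $\kappa>0$.

**The source.** Let $\widetilde M=\widetilde N\cap\{\rho=0\}$, with $\theta=i(\bar\partial-\partial)\rho$. This is a homogeneous strictly pseudoconvex pseudo-Hermitian manifold. At the origin, $Z_1=\partial_z$ is a unit vector and $\xi=\frac12(\partial_w+\partial_{\bar w})$.

Real translations of $w$ belong to $\mathbf G$. So the Reeb orbit through the origin is $z=0$, $w=s/2$. It is a geodesic of $h$, because $\Phi_{ww\bar z}=\Phi_{ww\bar w}=0$ along it. By homogeneity, the inclusion $f:\widetilde M\to\widetilde N$ is CR and $\bar\partial_b$-harmonic, with
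$$u=1,\qquad|r|^2=c/4,\qquad\langle f_1,r\rangle=0.$$

It remains to compute the Webster curvature, which we read off from the local identity (2.2). Differentiating $\langle r,f_1\rangle=0$ gives $\chi=2|r|^2=c/2$, as in (3.2). Differentiating $u=1$ gives $\langle f_{11},f_1\rangle=0$.

The bundle $H^{1,0}$ is spanned by $\partial_z-(\rho_z/\rho_w)\partial_w$, and $\rho_z=\rho_{zz}=0$ at the origin. Hence $\langle f_{11},\partial_w\rangle=\Phi_{zz\bar w}=i$ there, and $|f_{11}|^2=1/c$. Now (2.2) reads
$$0=\tfrac1c+c+\operatorname{Ric}^{\rm TW}_{1\bar1}+\bigl(2c-\tfrac1c\bigr)-3c=\operatorname{Ric}^{\rm TW}_{1\bar1}.$$
Dividing $\widetilde M\subset\widetilde N$ by a cocompact lattice of $\mathbf G$ proves the theorem. ∎

## 8. Maps of bounded dilatation

The first estimate in Theorem A of [HL] assumes $|D\xi|_{\rm op}\le L$, which is a torsion bound with $L\ge1$. Its conclusion is
$$|df|^2\le(1+\Lambda^2)(K_g+m^2+2mL)/\kappa.$$
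A cancellation in the same Bochner argument removes this hypothesis and lowers the constant. Here $f$ need not be CR.

**Proposition 4.** *Let $g$ be complete with $\operatorname{Ric}^g\ge-K_gg$, where $K_g\ge0$, and let $\operatorname{Sec}_N\le-\kappa<0$. Let $f$ be $\bar\partial_b$-harmonic. Suppose the squared singular values $\lambda_1\ge\lambda_2\ge\cdots$ of $df$ satisfy $\lambda_1\le\Lambda^2\sum_{j\ge2}\lambda_j$. Then*
$$|df|^2\le\frac{1+\Lambda^2}{\kappa}\Bigl(K_g+\max\bigl\{m^2,\ \tfrac12m^2+2m\bigr\}\Bigr).$$

*Proof.* Put $E=|df|^2$, and let $S$ be the Riemannian second fundamental form of $f$. The Eells–Sampson formula gives
$$\tfrac12\Delta E\ge|S|^2+2m\langle J\nabla V,df\rangle-K_gE+\kappa\Bigl(E^2-\sum\lambda_j^2\Bigr).$$
The last bracket is at least $E(E-\lambda_1)\ge E^2/(1+\Lambda^2)$.

Let $e_a$ be an orthonormal eigenbasis of $A|_H$. Then
$$\nabla_{e_a}V=S(e_a,\xi)+FJe_a+FAe_a,\qquad\nabla_\xi V=S(\xi,\xi).$$
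Each $\langle JFAe_a,Fe_a\rangle$ vanishes, since $FAe_a$ is a real multiple of $Fe_a$. Also $\bigl|\sum_a\langle JFJe_a,Fe_a\rangle\bigr|\le|F|^2$. Using $|S|^2\ge2\sum_a|S(e_a,\xi)|^2+|S(\xi,\xi)|^2$ and completing squares, we get
$$|S|^2+2m\langle J\nabla V,df\rangle\ge-\bigl(\tfrac12m^2+2m\bigr)|F|^2-m^2|V|^2.$$
Since $E=|F|^2+|V|^2$, the estimate follows from (MP). ∎
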